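\documentclass[leqno,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[mathscr]{euscript}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Om}{\Omega}
\newcommand{\symcon}{\mathbb{S}}
\newcommand{\ric}{\mathsf{Ric}}
\newcommand{\bric}{\overline{\mathsf{Ric}}}
\newcommand{\curv}{\mathcal{C}}
\newcommand{\pon}{\mathsf{p}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ctm}{T^{\ast}M}
\newcommand{\ext}{\Lambda}
\newcommand{\Ga}{\Gamma}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\pr}{\partial}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sym}{\mathsf{s}}
\newcommand{\Z}{\mathscr{Z}}
\newcommand{\R}{\mathscr{R}}
\newcommand{\F}{\mathscr{F}}
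\newcommand{\G}{\mathscr{G}}
\newcommand{\K}{\mathscr{K}}
\newcommand{\harm}{\mathscr{H}}
\newcommand{\cinf}{C^{\infty}}

\begin{document}
\title{A generic Calabi--Yau theorem for symplectic connections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The moment form of a symplectic connection is a closed $4$-form representing a multiple of the first Pontryagin class. It was proposed by D.~Fox as the counterpart of the Ricci form of a K\"ahler metric. It is shown that on every closed symplectic manifold of dimension at least four the Ricci tensor and the moment form can be prescribed simultaneously, for a $\cinf$-open and dense set of the data allowed by cohomology. The same holds with the first Pontryagin form in place of the moment form, and fails for the higher Pontryagin forms in large dimensions. In particular, whenever the first Pontryagin class is proportional to the square of the symplectic class, there are symplectic connections that are Ricci flat and satisfy Fox's Einstein condition up to an arbitrarily small $\cinf$ error. Exact solvability for a given nongeneric right-hand side is not decided.
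\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and summary of results}

Throughout, $(M,\Om)$ is a closed symplectic manifold of dimension $m=2n\geq 4$. A \textit{symplectic connection} is a torsion-free affine connection for which $\Om$ is parallel. Such connections form an affine space $\symcon(M,\Om)$ over $\Ga(S^{3}(\ctm))$. Unless something else is indicated, spaces of tensors carry the $\cinf$ topology.

\subsection{}
A recurring problem is to single out symplectic connections by equations on their curvature that resemble the Einstein equations. One candidate is the vanishing of the Ricci tensor $\ric_{ij}=R_{ij}$. Ricci flat connections solve the variational equations of F.~Bourgeois and M.~Cahen \cite{BC}; see the survey \cite{BCGRS}.

Another candidate comes from the moment map $\K$ found by M.~Cahen and S.~Gutt \cite{CG} for the action of the Hamiltonian diffeomorphisms on $\symcon(M,\Om)$. This function plays the part of the scalar curvature. Its constancy is necessary for the Fedosov star product of the connection to be closed \cite{LF1}. In the final section of \cite{Fox}, D.~Fox introduced the object that plays the part of the Ricci form. Let $\curv$ be the curvature two-form of $\nabla$, let $\pon_{1}(\nabla)=-\tfrac{1}{8\pi^{2}}\tr(\curv\wedge\curv)$ be its first Pontryagin form, and let $\rho_{i}=2\nabla^{p}R_{ip}$. The \textit{moment form} of $\nabla$ is
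\begin{align}\label{momentform}
\Psi(\nabla)=-2\pi^{2}\pon_{1}(\nabla)-\tfrac{1}{4(n-1)}d\rho\wedge\Om .
\end{align}
It is closed, it represents $-2\pi^{2}\pon_{1}(M)$, and its scalar Lefschetz component is a nonzero multiple of $\K(\nabla)$. Fox asked whether the condition $-2\pi^{2}\pon_{1}(M)=\la[\Om]^{2}$ implies the existence of a solution of the Einstein equation $\Psi(\nabla)=\la\Om\wedge\Om$. This is an instance of the analogue of the Calabi problem, solved for K\"ahler metrics by S.-T.~Yau \cite{Yau}: \textit{which closed $4$-forms in the class $-2\pi^{2}\pon_{1}(M)$ are moment forms?}

\subsection{}
The main result is that almost all of them are, and that the Ricci tensor can be prescribed at the same time. Let $\Z$ be the affine Fr\'echet space of closed $4$-forms representing $-2\pi^{2}\pon_{1}(M)$.

\begin{theorem}\label{maintheorem}
On a closed symplectic manifold of dimension at least four, there is an open and dense subset of $\Ga(S^{2}(\ctm))\times\Z$ such that for each of its elements $(T,P)$ the equations
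\begin{align}\label{system}
\ric(\nabla)=T,\qquad \Psi(\nabla)=P
\end{align}
have a smooth solution $\nabla\in\symcon(M,\Om)$. The same is true with $-2\pi^{2}\pon_{1}(\nabla)$ in place of $\Psi(\nabla)$.
\end{theorem}

\begin{corollary}\label{einsteincorollary}
For $\la\in\mathbb{R}$, the following are equivalent.
\begin{enumerate}
\item $-2\pi^{2}\pon_{1}(M)=\la[\Om]^{2}$.
\item There are $\nabla_{j}\in\symcon(M,\Om)$ such that $\ric(\nabla_{j})\to 0$ and $\Psi(\nabla_{j})\to\la\Om\wedge\Om$ in the $\cinf$ topology.
\end{enumerate}
\end{corollary}

Thus the two Einstein conditions, even taken together, admit no obstruction that persists under small perturbations other than the evident cohomological one. In particular, no inequality of Miyaoka--Yau type follows from their approximate validity. The approximating connections are plentiful.

\begin{theorem}\label{c0theorem}
For any $\nabla\in\symcon(M,\Om)$ and any $P\in\Z$ there are $\nabla_{j}\in\symcon(M,\Om)$ converging uniformly to $\nabla$ such that $\ric(\nabla_{j})\to\ric(\nabla)$ and $\Psi(\nabla_{j})\to P$ in the $\cinf$ topology. The same is true with $-2\pi^{2}\pon_{1}$ in place of $\Psi$.
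\end{theorem}

The system \eqref{system} is only barely underdetermined. A symplectic connection depends on $\binom{m+2}{3}$ functions of $m$ variables, a closed $4$-form on $\binom{m-1}{3}$, and a symmetric two-tensor on $\binom{m+1}{2}$. So there are about $m^{3}/6$ equations, and the unknowns outnumber them by just $(m-1)^{2}$. For the next Pontryagin form the count goes the other way.

\begin{theorem}\label{sharptheorem}
If $\binom{m-1}{4k-1}>\binom{m+2}{3}$, for example if $k=2$ and $m\geq14$, then the $k$th Pontryagin forms of symplectic connections are nowhere dense among the closed forms representing $\pon_{k}(M)$.
\end{theorem}

The open set in Theorem \ref{maintheorem} is not identified, and it is not shown to contain $(0,\la\Om\wedge\Om)$. Fox's question is therefore answered here to arbitrary accuracy, and exactly for generic right-hand sides, but not in the exact form in which it was posed. Section \ref{remarksection} explains where the argument stops.

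\subsection{}
The closest earlier results are due to M.~Datta \cite{Datta1,Datta2}. Using methods of M.~Gromov \cite{Gromov}, she showed that every closed $4$-form in the first Pontryagin class of a principal bundle with compact orthogonal or symplectic structure group is a Pontryagin form, provided that the rank is large compared with the dimension of the base. In \cite{Datta2} the required rank is quadratic in the dimension. The proofs split off a large trivial summand, on which the problem becomes abelian. This is not possible for a torsion-free connection on the tangent bundle. The use of the pointwise map $\Pi\mapsto\tr(\Pi\wedge\curv)$ to correct Chern--Simons forms, and of transversality to make it surjective, is taken from those papers.

Real analytic torsion-free connections with prescribed Ricci tensor exist locally; see \cite{OM} and the references there. Constructions of Ricci flat symplectic connections on special symplectic manifolds are described in \cite{BCGRS}. If only Levi-Civita connections of K\"ahler metrics are allowed, even the constancy of $\K$ is subject to obstructions \cite{LF2,FO}.

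\subsection{}
The density in Theorem \ref{maintheorem} is proved by adding rapidly oscillating terms one after another, as in J.~Nash's work \cite{Nash}. The Ricci tensor is changed by the mean of a quadratic expression, in the way the Reynolds stress is treated in \cite{DS}. The moment form is harder to change. An oscillation interacts linearly with the curvature already present, and this interaction is larger than the desired effect. The amplitude must therefore lie in the kernel of a linear map that depends on the curvature and is nearly square. It has to be shown that this small kernel still generates all the required Chern--Simons terms. That is the algebraic content of Section \ref{algebrasection}. Sections \ref{densitysection} and \ref{opensection} prove density and openness.

\section{Variation of the Ricci tensor and the moment form}\label{variationsection}

\subsection{}
Indices are moved as in \cite{Fox}, by $x_{i}=x^{p}\Om_{pi}$, and $x^{\flat}=\Om(x,\cdot)$. For a fixed $\kappa\in\mathbb{R}$ put
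\begin{align}
\Psi_{\kappa}(\nabla)=\tr(\curv\wedge\curv)+\kappa\,d\rho\wedge\Om,\qquad \Phi(\nabla)=(\ric(\nabla),\Psi_{\kappa}(\nabla)).
\end{align}
Then $\Psi_{0}=-8\pi^{2}\pon_{1}$ and $\Psi_{-1/(n-1)}=4\Psi$. Theorems \ref{maintheorem} and \ref{c0theorem} will be proved for $\Psi_{\kappa}$, with $\kappa$ arbitrary and $\Z$ replaced by $4\Z$.

A symmetric cubic tensor $\Pi$ is also regarded as the endomorphism-valued one-form $\Pi_{ij}{}^{k}$. For $T\in\Ga(S^{2}(\ctm))$ write
\begin{align*}
\delta\Pi_{ij}&=\nabla_{p}\Pi_{ij}{}^{p},& B(\Pi,\Pi')_{ij}&=\Pi_{(i|p|}{}^{q}\Pi'_{j)q}{}^{p},\\
\delta T_{i}&=\nabla^{p}T_{ip},& (\Pi\cdot T)_{i}&=\Pi_{i}{}^{pq}T_{pq}.
\end{align*}
The curvature of $\nabla+\Pi$ is $\curv+d_{\nabla}\Pi+\Pi\wedge\Pi$. Taking traces gives its Ricci tensor and its one-form $\rho$ (see Section 2 of \cite{Fox}):
\begin{align}\label{ricvar}
\bric=\ric+\delta\Pi-B(\Pi,\Pi),\qquad \bar{\rho}=2\delta\bric-2\Pi\cdot\bric .
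\end{align}
Together with the transgression formula of \cite{CS}, this yields
\begin{align}
\label{psivar}
\Psi_{\kappa}(\nabla+\Pi)-\Psi_{\kappa}(\nabla)&=d\Sigma(\Pi)+2\kappa\,d\delta(\bric-\ric)\wedge\Om,\\
\label{sigma}
\Sigma(\Pi)&=\tr\left(2\Pi\wedge\curv+\Pi\wedge d_{\nabla}\Pi+\tfrac{2}{3}\Pi\wedge\Pi\wedge\Pi\right)-2\kappa(\Pi\cdot\bric)\wedge\Om .
\end{align}
The linear part of $\Sigma$ is the bundle map
\begin{align}\label{sdefined}
\sS(\Pi)=2\tr(\Pi\wedge\curv)-2\kappa(\Pi\cdot\ric)\wedge\Om ,
\end{align}
and the derivative of $\Phi$ at $\nabla$ is
\begin{align}\label{dphi}
\Pi\mapsto\left(\delta\Pi,\;d\sS(\Pi)+2\kappa\,d\delta\delta\Pi\wedge\Om\right).
\end{align}

For a tangent vector $x$, let $x^{3}$ be the tensor $x_{i}x_{j}x_{k}$, and define a two-form by $F_{x}(a,b)=\Om(x,\curv(a,b)x)$. As an endomorphism-valued one-form, $x^{3}=x^{\flat}\otimes E_{x}$, where $E_{x}(y)=\Om(x,y)x$. Since $\tr(E_{x}A)=\Om(x,Ax)$,
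\begin{align}\label{cubes}
\begin{split}
\sS(x^{3})&=2x^{\flat}\wedge\left(F_{x}-\kappa\ric(x,x)\Om\right),\\
\tr(x^{3}\wedge y^{3})&=-\Om(x,y)^{2}\,x^{\flat}\wedge y^{\flat},\qquad B(x^{3},y^{3})_{ij}=-\Om(x,y)^{2}x_{(i}y_{j)}.
\end{split}
\end{align}

\subsection{}\label{elementarysection}
Fix finitely many Darboux charts, and compact subsets $C_{\alpha}$ of these charts whose interiors cover $M$. Let $f$ denote a smooth function supported in some $C_{\alpha}$.
\begin{itemize}
\item An \textit{elementary two-tensor} has the form $f\,y_{(i}z_{j)}$, where $y$ and $z$ are constant vector fields in the chart and $\Om(y,z)\neq0$.
\item An \textit{elementary three-form} has the form $\xi\wedge\beta$, where $\xi=dx^{a}$, $\beta=f\,dx^{b}\wedge dx^{c}$, and the coordinate $x^{a}$ Poisson commutes with $x^{b}$ and $x^{c}$.
\end{itemize}
The pairs $(y,z)$ with $\Om(y,z)\neq0$ are dense, so their products span the symmetric square. Among three distinct Darboux coordinates, some one commutes with the other two. Hence, by a partition of unity, every symmetric two-tensor and every three-form on $M$ is a finite sum of elementary ones.

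\section{Flexible curvature tensors}\label{algebrasection}

\subsection{}
Let $(V,\Om)$ be a symplectic vector space of dimension $m$. Let $\R$ be the space of tensors with the symmetries of the curvature $R_{ijkl}$ of a symplectic connection: skew in $ij$, symmetric in $kl$, and satisfying $R_{[ijk]l}=0$. The assignment $x\mapsto F_{x}$ is a differential two-form $F$ on $V$ with homogeneous quadratic coefficients, and the identity $R_{[ijk]l}=0$ says that $dF=0$. This identifies $\R$ with the space of closed two-forms with quadratic coefficients. The number $\ric(x,x)$ is a fixed nonzero multiple of the $\Om$-trace of $F_{x}$.

Fix $\xi\in V^{\ast}\setminus\{0\}$. Let $H=\ker\xi$ and define $v$ by $v^{\flat}=\xi$, so that $v$ spans the kernel of $\Om|_{H}$. The symbol of $\delta$ at $\xi$ is the surjective map $\iota u=u_{ij}{}^{p}\xi_{p}$. Its kernel is the span $S^{3}H$ of the cubes $x^{3}$ with $x\in H$. For $R\in\R$, restricting \eqref{sdefined} gives a map
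\begin{align}
\sym:S^{3}H\to\ext^{3}H^{\ast},\qquad \sym(u)=\sS(u)|_{H},
\end{align}
that depends linearly on $R$. Write $N=\ker\sym$. By \eqref{cubes}, if $u,u'\in S^{3}H$, then $\tr(u\wedge u')|_{H}$ belongs to $\ext^{2}(H/v)^{\ast}$.

\begin{definition}
The tensor $R$ is \textbf{noncharacteristic} for $\xi$ if $\sym$ is surjective. It is \textbf{flexible} for $\xi$ if, in addition, the forms $\tr(u\wedge u')|_{H}$ with $u,u'\in N$ span $\ext^{2}(H/v)^{\ast}$.
\end{definition}

\begin{theorem}\label{codimtheorem}
For each $\xi\neq0$, the tensors that are characteristic for $\xi$ form an algebraic subset of $\R$ of codimension at least $2m$. Those that are not flexible for $\xi$ lie in an algebraic subset of codimension at least $m+1$.
\end{theorem}

It suffices to prove this after complexification, and until the end of its proof all spaces are complex. Let $\F$ be the space of closed two-forms on $H$ with homogeneous quadratic coefficients. For $z\in H\setminus\mathbb{C}v$ let $\F_{z}=\{F\in\F:F_{z}=0\}$. For $\theta\in\ext^{3}H$ define a linear map $T_{\theta}$ from $\F$ to cubic polynomials on $H$ by
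\begin{align}
(T_{\theta}F)(x)=\theta(x^{\flat}\wedge F_{x}),\qquad x\in H.
\end{align}

\begin{lemma}\label{incidencelemma}
Let $z\in H\setminus\mathbb{C}v$ and let $c$ be a cubic polynomial on $H$. The set of $F\in\F_{z}$ such that $T_{\theta}F=c$ for some $\theta\neq0$ has codimension at least $\binom{m-2}{2}+m$ in $\F_{z}$.
\end{lemma}

\begin{proof}
Let $\theta\neq0$. Let $r$ be the largest rank of the bivector $\theta(\eta,\cdot,\cdot)$ as $\eta$ ranges over the covectors on $H$ with $\eta(z)=0$. Then $r\geq2$ is even, and $s=m-1-r$ is odd. Choose such an $\eta$ attaining the maximum and satisfying $\eta(v)\neq0$; both conditions are generic. Let $K\subset H$ be the $r$-dimensional image of $\theta(\eta,\cdot,\cdot)$.

First the rank of $T_{\theta}$ is estimated. Because $K\subset\ker\eta$, $v\notin K$. Hence the linear functions $x\mapsto\Om(x,k)$ on $H$, with $k\in K$, form a space $L$ of dimension $r$. They vanish at $v$, so $\eta\notin L$. Choose linear coordinates on $H$ that include $\eta$ and a basis of $L$. Let $a\in\{0,1,2\}$, let $g$ be homogeneous of degree $2-a$ in the coordinates other than $\eta$, and let $\zeta\in H^{\ast}$. The form
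\begin{align*}
F=d(\eta^{a+1}g)\wedge\zeta=(a+1)\eta^{a}g\,d\eta\wedge\zeta+\eta^{a+1}dg\wedge\zeta
\end{align*}
belongs to $\F$, and
\begin{align*}
T_{\theta}F\equiv(a+1)\,\eta^{a}g\,\theta(x^{\flat},\eta,\zeta)\mod\eta^{a+1}.
\end{align*}
As $\zeta$ varies, the last factor runs through $L$. Filtering cubic polynomials by powers of $\eta$, it follows that the rank of $T_{\theta}$ on $\F$ is at least the dimension of the space of cubics in the ideal generated by $L$. This is
\begin{align}\label{rankbound}
\tbinom{r+2}{3}+\tbinom{r+1}{2}s+r\tbinom{s+1}{2}.
\end{align}
The form $F$ lies in $\F_{z}$ if $a>0$, and also if $a=0$ and $g(z)=0$. So the rank of $T_{\theta}$ on $\F_{z}$ is at least \eqref{rankbound} minus $r$.

Next the dimension of the set $\Theta_{r}$ of trivectors with a given $r$ is estimated. In a linear space of skew forms, every member vanishes on the kernel of a member $A$ of maximal rank. Indeed, the Schur complement of the nondegenerate block in $A+tA'$ is $tA'|_{\ker A}+O(t^{2})$, and it must vanish (this observation goes back to \cite{Flanders}). Here the kernel is the annihilator $Z\subset H^{\ast}$ of $K$. So $\theta(\eta',Z,Z)=0$ whenever $\eta'(z)=0$, which means that
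\begin{align*}
\theta(\cdot,\zeta,\zeta')=\gamma(\zeta,\zeta')z,\qquad\zeta,\zeta'\in Z,
\end{align*}
for a skew form $\gamma$ on $Z$. The pair $(K,\gamma)$ determines $\theta$ modulo $\ext^{2}K\wedge H$, a space of dimension $\binom{r}{3}+\binom{r}{2}s$.

If $z\notin K$, then the $\zeta\in Z$ with $\zeta(z)\neq0$ span $Z$. For these, $0=\theta(\zeta,\zeta,\zeta')=\gamma(\zeta,\zeta')\zeta(z)$, so $\gamma=0$. In this case $K$ depends on at most $rs$ parameters. If $z\in K$, then $K$ depends on $(r-1)s$ parameters and $\gamma$ on $\binom{s}{2}$. Therefore
\begin{align}\label{stratumbound}
\dim\Theta_{r}\leq\tbinom{r}{3}+\tbinom{r}{2}s+(r-1)s+\max\left\{s,\tbinom{s}{2}\right\}.
\end{align}

For fixed $\theta$, the solutions of $T_{\theta}F=c$ form an affine subspace of $\F_{z}$, possibly empty, whose codimension is the rank of $T_{\theta}$. Subtracting \eqref{stratumbound} from the rank estimate shows that the union of these subspaces over $\Theta_{r}$ has codimension at least
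\begin{align*}
e=r^{2}-r+s+r\tbinom{s+1}{2}-\max\left\{s,\tbinom{s}{2}\right\}.
\end{align*}
If $s\geq3$, then
\begin{align*}
2\left(e-\tbinom{m-2}{2}-m\right)=r^{2}-r-4+(r-2)s^{2}+(4-r)s .
\end{align*}
This equals $2s-2$ for $r=2$, and is positive for $r\geq4$. If $s=1$ and $r\geq4$, then $e=r^{2}\geq\binom{r}{2}+r+2=\binom{m-2}{2}+m$. In the remaining case $r=2$, $s=1$, $m=4$, the space $\ext^{3}H$ is one-dimensional and the rank on $\F_{z}$ is at least $7$. The codimension is then at least $6$, whereas $5$ is required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{codimtheorem}]
The codimension of an algebraic cone is at least the codimension, in any linear subspace, of its intersection with that subspace. This is applied to subspaces of the space of Ricci flat tensors. On these, $\sym(x^{3})=2(x^{\flat}\wedge F_{x})|_{H}$ depends only on the restriction of $F$ to $H$.

Restriction maps the Ricci flat tensors onto $\F$. To see this, extend an element of $\F$ to $V$ by a linear projection, and add $\xi\wedge dq$ for a cubic $q$. This does not affect the restriction, and it changes the $\Om$-trace by a nonzero multiple of $\pr_{v}q$, which is an arbitrary quadratic polynomial. So it is enough to estimate codimensions in $\F$ or in any one of the spaces $\F_{z}$.

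A form $F$ is characteristic exactly when $T_{\theta}F=0$ for some $\theta\neq0$. For $m\geq6$, Lemma \ref{incidencelemma} gives codimension at least $\binom{m-2}{2}+m\geq2m$. For $m=4$, $\theta$ is unique up to scale, and \eqref{rankbound} gives codimension at least $9$. This proves the first claim.

For nonzero $b\in\ext^{2}(H/v)$ put $\sigma_{b}(u,u')=b(\tr(u\wedge u'))$. Let $\mathscr{B}_{b}\subset\R$ consist of the tensors that are characteristic or for which $\sigma_{b}$ vanishes on $N\times N$. When $\sym$ is surjective, the matrix
\begin{align*}
\begin{pmatrix}\sigma_{b}&\sym^{t}\\-\sym&0\end{pmatrix}
\end{align*}
has rank $2\binom{m-1}{3}+\operatorname{rank}(\sigma_{b}|_{N})$. Hence the condition $R\in\mathscr{B}_{b}$ is algebraic in $(R,b)$, and $\mathscr{B}_{b}$ is a cone.

Choose $z\in H$ with $b(z^{\flat},\cdot)\neq0$. Suppose that $F\in\F_{z}$ belongs to $\mathscr{B}_{b}$ and is noncharacteristic. Since $z^{3}\in N$, the functional $\sigma_{b}(z^{3},\cdot)$ vanishes on $N$, so it equals $\tfrac{1}{2}\theta\circ\sym$ for some $\theta\in\ext^{3}H$. Evaluating on cubes and using \eqref{cubes} gives
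\begin{align*}
(T_{\theta}F)(x)=-\Om(z,x)^{2}\,b(z^{\flat}\wedge x^{\flat}).
\end{align*}
The right side is a nonzero cubic that does not depend on $F$, and in particular $\theta\neq0$. Apply Lemma \ref{incidencelemma} to this cubic and to $c=0$. It shows that $\mathscr{B}_{b}$ has codimension at least $\binom{m-2}{2}+m$. Every tensor that is not flexible lies in some $\mathscr{B}_{b}$, and $b$ ranges over a projective space of dimension $\binom{m-2}{2}-1$. The union of the $\mathscr{B}_{b}$ is therefore algebraic, of codimension at least $m+1$.
\end{proof}

\subsection{}
Let $\G\subset\symcon(M,\Om)$ be the set of connections whose curvature is
\begin{itemize}
\item noncharacteristic for every nonzero real covector at every point of $M$, and
\item flexible at every point of each $C_{\alpha}$, for each of the coordinate differentials $dx^{a}$ of the corresponding chart.
\end{itemize}

\begin{corollary}\label{genericcorollary}
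The set $\G$ is open and dense in $\symcon(M,\Om)$.
\end{corollary}

\begin{proof}
Openness follows from compactness. The real covectors form a projective space of dimension $m-1$. So, by Theorem \ref{codimtheorem}, the excluded tensors lie in a closed semialgebraic subset of $\R$ of codimension at least $m+1$.

The curvature of $\nabla+\Pi$ at a point is a submersive function of the one-jet of $\Pi$. Indeed, changing $\nabla\Pi$ by $\zeta\otimes\eta\otimes\eta\otimes\eta$ changes $F$ by a nonzero multiple of $d(\eta^{3})\wedge\zeta$, and these forms span $\R$ by the Poincar\'e lemma. By Thom's jet transversality theorem (\cite{Gromov}, Section 1.3), the one-jet of a generic $\Pi$ misses a stratified set of codimension greater than $m$.
\end{proof}

\section{Oscillating deformations and density}\label{densitysection}

\subsection{}
Work in one of the Darboux charts. Let $\phi$ be a nonzero linear function of the coordinates, and let $\xi=d\phi$. Now $H$, $v$, $\iota$, $\sym$, and $N$ are defined at each point of the chart.

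A \textit{profile} is a smooth tensor field $A(x,t)$ that depends $2\pi$-periodically on a real parameter $t$ and has compact support in $x$. Its mean in $t$ is written $\langle A\rangle$. Then $A-\langle A\rangle$ is the $t$-derivative of a profile whose support in $x$ is no larger. For $\ep>0$, a profile determines a tensor field on $M$ by the substitution $t=\phi(x)/\ep^{2}$. Covariant differentiation of the resulting field corresponds to the operator
\begin{align}\label{twoscale}
\nabla+\ep^{-2}\xi\otimes\pr_{t}
\end{align}
on profiles. In formulas for profiles, $\nabla$, $\delta$, and $d$ act only on $x$. After the substitution, the $C^{k}$ norm of $\ep^{j}A$ is $O(\ep^{j-2k})$ in general, and it is $O(\ep^{j})$ if $A$ does not depend on $t$.

For a formal series $\Pi=\sum_{j\geq0}\ep^{j}U_{j}$ of symmetric cubic profiles, the coefficient of $\ep^{j}$ in $\bric-\ric$ is, by \eqref{ricvar},
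\begin{align}\label{tj}
T_{j}=\iota\,\pr_{t}U_{j+2}+\delta U_{j}-\sum_{a+b=j}B(U_{a},U_{b}).
\end{align}
Fix a complement $E$ of $S^{3}H$ in the bundle of symmetric cubic tensors, and decompose $U_{j}=U_{j}'+U_{j}''$ with $U_{j}'\in S^{3}H$ and $U_{j}''\in E$. The restriction of $\iota$ to $E$ is an isomorphism. So, given $U_{0},\dots,U_{j}$, the component $U_{j+2}''$ can be chosen so that
\begin{align}\label{tjslow}
T_{j}=\Big\langle\delta U_{j}-\sum_{a+b=j}B(U_{a},U_{b})\Big\rangle .
\end{align}

\begin{lemma}\label{riccisteplemma}
Let $\nabla\in\symcon(M,\Om)$, let $\tau$ be an elementary two-tensor, and let $k\geq0$. There are symmetric cubic tensors $\Pi^{\ep}$ such that $\ric(\nabla+\Pi^{\ep})\to\ric(\nabla)+\tau$ in $C^{k}$ as $\ep\to0$.
\end{lemma}

\begin{proof}
Write $\tau=f\,y_{(i}z_{j)}$. Since $m\geq4$, $\phi$ can be chosen so that $y,z\in H$. Let $\chi$ be a cutoff function equal to $1$ on the support of $f$, and put
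\begin{align*}
U_{0}=\left(\chi\,y^{3}+\Om(y,z)^{-2}f\,z^{3}\right)\cos t,\qquad U_{1}=0.
\end{align*}
Then $T_{-2}=T_{-1}=0$. For $j\geq2$ take $U_{j}'=0$, and choose $U_{j}''$ successively so that \eqref{tjslow} holds. By \eqref{cubes}, $T_{0}=-\langle B(U_{0},U_{0})\rangle=\tau$.

Let $\Pi^{\ep}=\sum_{j\leq J}\ep^{j}U_{j}$. Truncation does not affect the coefficients of order at most $J-2$, and these are independent of $t$. Hence $\bric-\ric-\tau$ is $O(\ep)+O(\ep^{J-1-2k})$ in $C^{k}$. Take $J=2k+2$.
\end{proof}

\begin{lemma}\label{momentsteplemma}
Let $\nabla\in\G$, let $\xi\wedge\beta$ be an elementary three-form, and let $k\geq0$. There are symmetric cubic tensors $\Pi^{\ep}$, converging uniformly to $0$ as $\ep\to0$, such that in $C^{k}$
\begin{align*}
\ric(\nabla+\Pi^{\ep})\to\ric(\nabla),\qquad\Psi_{\kappa}(\nabla+\Pi^{\ep})\to\Psi_{\kappa}(\nabla)+d(\xi\wedge\beta).
\end{align*}
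\end{lemma}

\begin{proof}
Take $\phi=x^{a}$, where $\xi=dx^{a}$. On a neighborhood of the support of $\beta$ the curvature is flexible for $\xi$. There $N$ is a vector bundle, $\sym$ has a smooth right inverse, and the bundle map $\ext^{2}N\to\ext^{2}(H/v)^{\ast}$ is surjective. By the definition of an elementary three-form, $\beta(v,\cdot)=0$. So there are finitely many compactly supported sections $u_{l}$, $u_{l}'$ of $N$, for $l=1,2,\dots$, such that
\begin{align}\label{betadecomposition}
\sum_{l}\xi\wedge\tr(u_{l}\wedge u_{l}')=-\xi\wedge\beta .
\end{align}
Put $U_{0}=0$ and
\begin{align*}
U_{1}=\sum_{l}\left(u_{l}\cos lt+l^{-1}u_{l}'\sin lt\right).
\end{align*}
Since $\tr(u\wedge u')$ is skew in $u$ and $u'$, \eqref{betadecomposition} gives
\begin{align}\label{flux}
-\xi\wedge\left\langle\tr(U_{1}\wedge\pr_{t}U_{1})\right\rangle=\xi\wedge\beta .
\end{align}

The remaining $U_{j}$ are constructed together with a series $\gamma=\sum_{j\geq2}\ep^{j}\gamma_{j}$ of profiles with values in two-forms. The components $U_{j}''$ are always chosen according to \eqref{tjslow}, starting with $U_{2}''=0$. Thus $T_{j}=0$ for $j\leq0$, and for $j\geq1$ the coefficient $T_{j}$ is independent of $t$ and determined by $U_{1},\dots,U_{j}$.

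By \eqref{sigma} and \eqref{twoscale}, the series $\Sigma(\Pi)-d\gamma$ has no terms of negative order, and for $j\geq0$ its coefficient of $\ep^{j}$ is
\begin{align}\label{coefficient}
W_{j}-\xi\wedge\Big(\pr_{t}\gamma_{j+2}+\sum_{a+b=j+2}\tr(U_{a}\wedge\pr_{t}U_{b})\Big),\qquad W_{j}=\sS(U_{j})-d\gamma_{j}+A_{j}.
\end{align}
Here $A_{j}$ collects the terms $\tr(U_{a}\wedge d_{\nabla}U_{b})$, $\tfrac{2}{3}\tr(U_{a}\wedge U_{b}\wedge U_{c})$, and $-2\kappa(U_{a}\cdot T_{b})\wedge\Om$ of total order $j$. All indices in these terms are positive, so $A_{j}$ depends only on $U_{1},\dots,U_{j-1}$. Note that $W_{0}=0$, and that $W_{1}=\sS(U_{1})$ vanishes on $H$ because $U_{1}$ takes values in $N$.

Let $j\geq2$. Suppose that $U_{i}$ and $\gamma_{i}$ have been chosen for $i<j$, and that $W_{i}|_{H}=0$ for $i<j$. Make the following choices, in order.
\begin{enumerate}
\item Choose $U_{j}''$ so that \eqref{tjslow} holds for $T_{j-2}$.
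\item Since $W_{j-2}$ vanishes on $H$, it is divisible by $\xi$. In the coefficient \eqref{coefficient} of order $j-2$, all terms other than $\pr_{t}\gamma_{j}$ are already known. Choose $\gamma_{j}$ so that this coefficient equals its mean in $t$.
\item Since $\sym$ is surjective, choose $U_{j}'$ so that $W_{j}|_{H}=0$.
\end{enumerate}
None of these choices enlarges the support in $x$. In the resulting series every coefficient \eqref{coefficient} is independent of $t$. By \eqref{flux}, the coefficient of order zero is $\xi\wedge\beta$.

Truncate $\Pi$ and $\gamma$ after the terms of order $J$, and make the substitution $t=\phi/\ep^{2}$. The coefficients of order at most $J-2$ are unaffected. Hence $\bric-\ric$ and $\Sigma(\Pi^{\ep})-d\gamma^{\ep}-\xi\wedge\beta$ are both $O(\ep)+O(\ep^{J-2k-5})$ in $C^{k+2}$. Take $J=2k+6$ and apply \eqref{psivar}. Finally, $\Pi^{\ep}=O(\ep)$ uniformly.
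\end{proof}

\subsection{}
\begin{proof}[Proof of Theorem \ref{c0theorem}]
Fix $k$, and write $P-\Psi_{\kappa}(\nabla)=d(\sigma_{1}+\dots+\sigma_{q})$, where the $\sigma_{i}$ are elementary three-forms. For $i=1,\dots,q$ in turn, perform two operations. First move the current connection into $\G$ by Corollary \ref{genericcorollary}. Then apply Lemma \ref{momentsteplemma} to $\sigma_{i}$.

In each of these $2q$ operations, the uniform norm of the change of connection and the $C^{k}$ norm of the error in $\Phi$ can be made as small as desired. These norms are measured with a fixed Riemannian metric, so the errors add. The result is a connection arbitrarily close to $\nabla$ in the uniform norm, whose image under $\Phi$ is arbitrarily $C^{k}$-close to $(\ric(\nabla),P)$. Now let $k\to\infty$.
\end{proof}

\begin{corollary}\label{densecorollary}
The image of $\Phi$ is dense in $\Ga(S^{2}(\ctm))\times4\Z$.
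\end{corollary}

\begin{proof}
Given $(T,P)$, take any $\nabla$ and write $T-\ric(\nabla)$ as a finite sum of elementary two-tensors. Repeated use of Lemma \ref{riccisteplemma} gives a connection whose Ricci tensor is arbitrarily $C^{k}$-close to $T$. Apply Theorem \ref{c0theorem} to this connection and $P$.
\end{proof}

\section{The linearized equations and openness}\label{opensection}

\subsection{}
Fix a Riemannian metric, and use it to form adjoints and $L^{2}$ inner products $(\cdot,\cdot)$. Let $\harm$ be the space of harmonic $4$-forms. Consider the first order operator
\begin{align}
\begin{split}
&D_{\nabla}:\Ga(S^{3}(\ctm)\oplus\ext^{5}\ctm)\to\Ga(S^{2}(\ctm)\oplus\ext^{4}\ctm),\\
&D_{\nabla}(\Pi,\gamma)=\left(\delta\Pi,\;d\sS(\Pi)+d^{\ast}\gamma\right).
\end{split}
\end{align}
Let $\nabla\in\G$ and let $\xi\neq0$. The symbol of $\delta$ is onto, with kernel $S^{3}H$. The map $u\mapsto\xi\wedge\sS(u)$ sends $S^{3}H$ onto $\xi\wedge\ext^{3}$. The symbol of $d^{\ast}$ maps onto a complement of $\xi\wedge\ext^{3}$. Hence $D_{\nabla}$ has surjective symbol.

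Below, $L_{\nabla}$ stands for either $\delta$ or $D_{\nabla}$, with $\nabla\in\G$. The operator $L_{\nabla}L_{\nabla}^{\ast}$ is elliptic. So $L_{\nabla}:H^{1}\to L^{2}$ has closed range, whose orthogonal complement $\ker L_{\nabla}^{\ast}$ is finite-dimensional and consists of smooth sections. The dimension of this space is upper semicontinuous in $\nabla$, so it is locally constant on an open dense subset of $\G$. Write $\dot{L}_{\Pi'}$ for the derivative of $L_{\nabla}$ with respect to $\nabla$ in the direction $\Pi'$.

\begin{lemma}\label{perturbationlemma}
Let $\nabla\in\G$.
\begin{enumerate}
\item If $\dim\ker L^{\ast}$ is constant near $\nabla$, then $(\dot{L}_{\Pi'}w,p)=0$ for all $\Pi'$, all smooth $w\in\ker L_{\nabla}$, and all $p\in\ker L_{\nabla}^{\ast}$.
\item Let $a$ be a section with compact support in a Darboux chart, annihilated by the symbol of $L_{\nabla}$ at $\xi=d\phi$. Then there are smooth $w_{\mu}\in\ker L_{\nabla}$ such that $w_{\mu}-a\cos\mu\phi\to0$ in $L^{2}$ as $\mu\to\infty$.
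\end{enumerate}
\end{lemma}

\begin{proof}
Put $L_{t}=L_{\nabla+t\Pi'}$, and let $X$ be a closed complement of $\ker L_{0}$ in $H^{1}$. As $t\to0$, the maps $X\oplus\mathbb{R}\to L^{2}$ given by $(w',c)\mapsto L_{t}w'+ct^{-1}L_{t}w$ converge in norm to the map $(w',c)\mapsto L_{0}w'+c\dot{L}_{\Pi'}w$. If $(\dot{L}_{\Pi'}w,p)\neq0$, the limit is a Fredholm operator whose range has smaller codimension than that of $L_{0}$. The range of $L_{t}$ then has smaller codimension for small $t\neq0$. This proves (1).

For (2), let $G$ be the Green operator of $L_{0}L_{0}^{\ast}$, and put $w_{\mu}=(1-L_{0}^{\ast}GL_{0})(a\cos\mu\phi)$. By hypothesis $L_{0}(a\cos\mu\phi)=(L_{0}a)\cos\mu\phi$, which tends weakly to zero in $L^{2}$. The operator $L_{0}^{\ast}G$ has order $-1$, so it is compact on $L^{2}$, and the claim follows.
\end{proof}

\begin{lemma}\label{cokernellemma}
There is an open dense subset $\G'\subset\G$ on which $\ker D_{\nabla}^{\ast}=0\oplus\harm$.
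\end{lemma}

\begin{proof}
Let $\G'$ be the open dense subset of $\G$ on which both $\dim\ker\delta^{\ast}$ and $\dim\ker D^{\ast}$ are locally constant. Let $\nabla\in\G'$.

First, $\ker\delta^{\ast}=0$. By \eqref{ricvar}, $\dot{\delta}_{\Pi'}\Pi=-2B(\Pi',\Pi)$. Let $h\in\ker\delta^{\ast}$ and let $\tau=f\,y_{(i}z_{j)}$ be elementary. Choose $\phi$ and $\chi$ as in the proof of Lemma \ref{riccisteplemma}. Apply Lemma \ref{perturbationlemma} with $a=\chi y^{3}$ and $\Pi'=fz^{3}\cos\mu\phi$. Letting $\mu\to\infty$ and using \eqref{cubes} gives $(\tau,h)=0$. Since elementary two-tensors span, $h=0$.

Now let $(h,\psi)\in\ker D_{\nabla}^{\ast}$. Pairing with $D_{\nabla}(0,\gamma)$ shows that $d\psi=0$. By \eqref{sdefined} and Lemma \ref{perturbationlemma}, for every $(\Pi,\gamma)\in\ker D_{\nabla}$ and every $\Pi'$,
\begin{align}\label{hessian}
-\left(B(\Pi',\Pi),h\right)+\left(\tr(\Pi\wedge d_{\nabla}\Pi')-\kappa(\Pi\cdot\delta\Pi')\wedge\Om,\;d^{\ast}\psi\right)=0 .
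\end{align}
Let $\xi\wedge\beta$ be an elementary three-form, with $\xi=d\phi$, and choose $u_{l}$ and $u_{l}'$ as in \eqref{betadecomposition}. The symbol of $D_{\nabla}$ at $\xi$ annihilates $(u_{l},0)$. In \eqref{hessian} take for $(\Pi,\gamma)$ the corresponding $w_{\mu}$, and take $\Pi'=\mu^{-1}u_{l}'\sin\mu\phi$. Since $\iota u_{l}'=0$, the tensors $\Pi'$, $\delta\Pi'$, and $d_{\nabla}\Pi'-\xi\wedge u_{l}'\cos\mu\phi$ tend uniformly to zero. In the limit,
\begin{align*}
\left(\xi\wedge\tr(u_{l}\wedge u_{l}'),d^{\ast}\psi\right)=0 .
\end{align*}
Summing over $l$ shows that $d^{\ast}\psi$ is orthogonal to every elementary three-form, so $d^{\ast}\psi=0$. Thus $\psi\in\harm$. The equation $D_{\nabla}^{\ast}(h,\psi)=0$ now reduces to $\delta^{\ast}h=0$, so $h=0$. The inclusion $0\oplus\harm\subset\ker D_{\nabla}^{\ast}$ is clear.
\end{proof}

\subsection{}
Two results of R.~Hamilton \cite{Hamilton} are used. The first (Part II, Theorem 3.3.3) says that the Green operators of a family of elliptic operators on a closed manifold, formed with respect to fixed finite-dimensional spaces that compensate for the kernel and cokernel, constitute a smooth tame family. The second is the Nash--Moser theorem in its surjective form (Part III, Theorem 1.1.3). It says that a smooth tame map between tame Fr\'echet spaces is locally surjective if its derivative has a smooth tame family of right inverses.

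\begin{proof}[Proof of Theorem \ref{maintheorem}]
By Hodge theory the exact $4$-forms are a tame direct summand of the space of all $4$-forms. So $\Phi$, being a nonlinear differential operator, is a smooth tame map from $\symcon(M,\Om)$ to $\Ga(S^{2}(\ctm))\times4\Z$.

For $\nabla\in\G'$, Lemma \ref{cokernellemma} shows that the kernel and the cokernel of $D_{\nabla}D_{\nabla}^{\ast}$ are both the fixed space $0\oplus\harm$. Its Green operator $G_{\nabla}$ is therefore a smooth tame family on $\G'$. Given $\tau\in\Ga(S^{2}(\ctm))$ and an exact $4$-form $\psi$, put
\begin{align*}
(\Pi,\gamma)=D_{\nabla}^{\ast}G_{\nabla}\left(\tau,\;\psi-2\kappa\,d\delta\tau\wedge\Om\right).
\end{align*}
The second entry on the right is exact, so orthogonal to $\harm$. Hence $\delta\Pi=\tau$ and
\begin{align*}
d\sS(\Pi)+d^{\ast}\gamma=\psi-2\kappa\,d\delta\tau\wedge\Om .
\end{align*}
Here $d^{\ast}\gamma$ is both exact and coexact, so it vanishes. By \eqref{dphi}, $(\tau,\psi)\mapsto\Pi$ is a smooth tame family of right inverses of the derivative of $\Phi$ on $\G'$. By the Nash--Moser theorem, $\Phi(\G')$ is open.

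Since $\G'$ is dense and $\Phi$ is continuous, $\Phi(\G')$ is dense in the image of $\Phi$. By Corollary \ref{densecorollary}, it is dense in $\Ga(S^{2}(\ctm))\times4\Z$. Taking $\kappa=-1/(n-1)$ and $\kappa=0$ gives the two assertions of the theorem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{einsteincorollary}]
If (1) holds, then $\la\Om\wedge\Om\in\Z$, and (2) follows from Theorem \ref{maintheorem}. Conversely, $\Z$ is closed and contains every moment form, so (2) implies (1).
\end{proof}

\section{Remarks on higher Pontryagin forms and the exact Einstein equation}\label{remarksection}

\subsection{}
\begin{proof}[Proof of Theorem \ref{sharptheorem}]
Fix a point of $M$ and Darboux coordinates around it. The $r$-jet of $\pon_{k}(\nabla)$ at this point is a polynomial function of the $(r+1)$-jet of the Christoffel symbols. The latter jets form a vector space of dimension
\begin{align*}
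\tbinom{m+2}{3}r^{m}/m!+O(r^{m-1}).
\end{align*}
By the Poincar\'e lemma for forms with polynomial coefficients, and the identity $\sum_{i\geq1}(-1)^{i-1}\binom{m}{4k-i}=\binom{m-1}{4k-1}$, the $r$-jets of closed $4k$-forms form a vector space of dimension
\begin{align*}
\tbinom{m-1}{4k-1}r^{m}/m!+O(r^{m-1}).
\end{align*}
So, for large $r$, a nonzero polynomial on the second space vanishes on the jets of all $k$th Pontryagin forms. Every jet of a closed form is the jet of an exact form on $M$. Hence this polynomial does not vanish identically on any open subset of the cohomology class, and its zero set is closed and nowhere dense.
\end{proof}

\subsection{}
Genericity enters the proof of Theorem \ref{maintheorem} through Corollary \ref{genericcorollary} and Lemma \ref{cokernellemma}. Before each oscillation is added, the curvature is made flexible by a small perturbation, and this perturbation does not preserve $\Phi$. The resulting error can be made as small as desired, but the argument gives no comparison between it and the size of the neighborhood on which the Nash--Moser theorem applies at the end.

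To reach a given right-hand side exactly by this method, one would need an estimate like Theorem \ref{codimtheorem} inside each level set of the map that sends $R\in\R$ to its Ricci tensor and $\tr(\curv\wedge\curv)$. These level sets have codimension of order $m^{4}$, while the codimensions obtained in Section \ref{algebrasection} have order $m^{2}$. The needed estimate therefore does not follow by counting dimensions, and it has not been proved here. What Corollary \ref{einsteincorollary} establishes is that any obstruction to Fox's equation beyond the cohomological one would have to disappear under arbitrarily small $\cinf$ changes of the right-hand side.

\end{document}
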